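# A short proof that linear categories lift along Hopf monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemay proved that the algebras of a MELL lifting monad form a linear category, and that the forgetful functor preserves the structure strictly. We give a short, self-contained proof based on the universal property of free algebras. Contraction and weakening lift by three substitutions into a single identity. The proof uses neither the category of coalgebras of the exponential nor the theorem that this category is cartesian. We also show that one axiom of a MELL lifting monad is redundant.

## 1. Introduction

A linear category is a symmetric monoidal closed category $\mathbb X$ with a linear exponential comonad $!$. These are the standard models of intuitionistic multiplicative exponential linear logic, MELL [2, 11]. The main theorem of Lemay [9, Theorem 6.9] says that this structure lifts to the Eilenberg–Moore category $\mathbb X^T$ of a symmetric Hopf monad $T$ equipped with a suitable distributive law $\lambda:T!\to{!T}$.

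### Previous work

Three parts of the structure were known to lift before [9]:

- the tensor product, by Moerdijk [12];
- the comonad, by the theory of distributive laws [1, 13];
- the internal hom, by Bruguières, Lack and Virelizier [3, Theorem 3.6], whose proof uses a classification of liftings of adjunctions.

The remaining difficulty is that the axioms on $\lambda$ do not mention contraction $\Delta$ or weakening $e$, yet both must be homomorphisms of $T$-algebras. Lemay proves this in four stages.

1. He lifts $T$ to a symmetric comonoidal monad on the category $\mathbb X^{!}$ of coalgebras [9, Proposition 5.4].
2. He invokes the theorem that the tensor product of $\mathbb X^{!}$ is cartesian. Its proof constructs a comonoid in $\mathbb X^{!}$ on every coalgebra by a retract argument; see [11] and [6, Theorem 2].
3. Using preservation of comonoids by comonoidal functors, and their uniqueness in a cartesian category, he shows that $\lambda$ is a comonoid morphism [9, Lemma 6.4].
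4. He applies a further lifting result, for "coalgebra mixed distributive laws" [9, Proposition 6.3].

I know of no simpler proof in the literature. Later work treats related lifting problems, such as traces [7] and skew-closed structure [5].

### What is new

Step 2 below replaces all four stages, including the cartesian theorem, by one identity between maps out of a free algebra. It does not lift $T$, and it does not verify any new coalgebra or comonoid structure.

Steps 1 and 3 prove the known parts directly, so no lifting theorem is assumed. The only background is coherence for symmetric monoidal categories, free algebras, and the fact that functors preserve split coequalizers [10].

Section 4 contains two complements that the main proof does not need. The first shows that axiom (D6) can be dropped from Lemay's theorem. The second is a direct proof of his companion theorem on Hopf monoids [9, Theorem 6.10].

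### Sources of ideas

The final cancellation in Step 2 is an Eckmann–Hilton argument [4]. It also underlies the uniqueness of comonoids used by Lemay, and a form of it appears in [6, Appendix A]. Step 3 uses the Hopf operator of [3] and the usual method of lifting a right adjoint [8]. Only its presentation is mine.

## 2. Definitions and statement

Let $(\mathbb X,\otimes,K)$ be a symmetric monoidal category. Composition is written from right to left. We suppress associativity and unit constraints, and subscripts determined by the types. The symmetry exchanging the middle two of four tensor factors is $\tau$.

A **linear exponential comonad**, called a monoidal coalgebra modality in [9], is a symmetric monoidal comonad
$$\delta:{!X}\to{!!X},\qquad \varepsilon:{!X}\to X,\qquad m:{!X}\otimes{!Y}\to{!(X\otimes Y)},\qquad m_0:K\to{!K},$$
with monoidal natural transformations $\Delta_X:{!X}\to{!X}\otimes{!X}$ and $e_X:{!X}\to K$. These must make $!X$ a cocommutative comonoid, $\delta$ must be a comonoid morphism, and $\Delta,e$ must be coalgebra morphisms. In particular:
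$$
\begin{aligned}
\Delta_{!X}\,\delta&=(\delta\otimes\delta)\Delta_X, & e_{!X}\,\delta&=e_X, &&\text{(L1)}\\
\Delta_{X\otimes Y}\,m&=(m\otimes m)\,\tau\,(\Delta_X\otimes\Delta_Y), & e_K\,m_0&=1, &&\text{(L2)}\\
m(\delta\otimes\delta)\Delta_X&={!(\Delta_X)}\,\delta, & m_0\,e_X&={!(e_X)}\,\delta. &&\text{(L3)}
\end{aligned}
$$

A **symmetric comonoidal monad** is a monad $(T,\mu,\eta)$ with a symmetric oplax monoidal structure $n:T(X\otimes Y)\to TX\otimes TY$, $n_0:TK\to K$, such that
$$n\eta=\eta\otimes\eta,\qquad n\mu=(\mu\otimes\mu)\,n\,T(n),\qquad n_0\eta=1,\qquad n_0\mu=n_0T(n_0).\tag{T}$$
It is **Hopf** if the fusion operator
$$(1\otimes\mu)\,n:T(X\otimes TY)\to TX\otimes TY$$
is invertible. The other fusion operator is then invertible by symmetry.

A **symmetric monoidal mixed distributive law** is a natural transformation $\lambda:T!\to{!T}$ satisfying
$$
\begin{aligned}
&\text{(D1)}\quad \lambda\eta={!(\eta)}, &&\text{(D2)}\quad \lambda\mu={!(\mu)}\,\lambda\,T(\lambda),\\
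&\text{(D3)}\quad \varepsilon\lambda=T(\varepsilon), &&\text{(D4)}\quad \delta\lambda={!(\lambda)}\,\lambda\,T(\delta),\\
&\text{(D5)}\quad m(\lambda\otimes\lambda)n={!(n)}\,\lambda\,T(m),\qquad &&\text{(D6)}\quad m_0n_0={!(n_0)}\,\lambda\,T(m_0).
\end{aligned}
$$
A **MELL lifting monad** is a symmetric Hopf monad on a linear category, together with such a law.

**Theorem 1 (Lemay).** *Let $\mathbb X$ be a symmetric monoidal category with a linear exponential comonad. Let $T$ be a symmetric comonoidal monad with a symmetric monoidal mixed distributive law $\lambda$.*

*(a) The category $\mathbb X^T$ is symmetric monoidal and has a linear exponential comonad. The forgetful functor $U:\mathbb X^T\to\mathbb X$ preserves this structure strictly.*

*(b) If $\mathbb X$ is closed and $T$ is Hopf, then $\mathbb X^T$ is a linear category, and $U$ preserves the whole linear category structure strictly.*

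Part (b) is [9, Theorem 6.9].

## 3. Proof of Theorem 1

A *map* is a morphism of $\mathbb X$, and a *homomorphism* is a morphism of $T$-algebras. We put actions on the objects $K$, $A\otimes B$, $!A$ and $A\multimap B$, and show that the structure maps of $\mathbb X$ are homomorphisms. Every required equation then holds because $U$ is faithful, and $U$ is strict by construction.

Write $FX=(TX,\mu_X)$ for the free algebra. For an algebra $(B,b)$ and a map $f:X\to B$, there is exactly one homomorphism $f^\sharp:FX\to B$ with $f^\sharp\eta=f$, namely $f^\sharp=b\,T(f)$. In particular:

- $g f^\sharp=(gf)^\sharp$ whenever $g$ is a homomorphism;
- $1_A^\sharp=a$ for an algebra $(A,a)$;
- a map $f:A\to B$ between algebras is a homomorphism if and only if $f^\sharp=fa$.

### Step 1. The tensor product and the monoidal comonad

For algebras $(A,a)$ and $(B,b)$, take the actions
$$n_0\ \text{ on } K,\qquad (a\otimes b)\,n\ \text{ on } A\otimes B,\qquad {!(a)}\,\lambda\ \text{ on } {!A}.$$
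The unit laws follow from (T) and (D1). Associativity for $K$ is part of (T). For the other two, (T), (D2) and $a\mu=aT(a)$ give
$$
\begin{aligned}
(a\otimes b)\,n\mu&=\big(aT(a)\otimes bT(b)\big)\,n\,T(n)=(a\otimes b)\,n\;T\big((a\otimes b)n\big),\\
{!(a)}\,\lambda\mu&={!\big(aT(a)\big)}\,\lambda\,T(\lambda)={!(a)}\,\lambda\;T\big({!(a)}\lambda\big).
\end{aligned}
$$
Both $\otimes$ and $!$ preserve homomorphisms, by naturality of $n$ and $\lambda$. The associativity, unit and symmetry axioms of $(T,n,n_0)$, composed with the actions, say that the corresponding constraints of $\mathbb X$ are homomorphisms.

By naturality and (D3), (D4), (D5) respectively,
$$
\begin{aligned}
\varepsilon\,{!(a)}\lambda&=a\,\varepsilon\lambda=a\,T(\varepsilon),\\
\delta\,{!(a)}\lambda&={!!(a)}\,\delta\lambda={!\big({!(a)}\lambda\big)}\,\lambda\,T(\delta),\\
m\big({!(a)}\lambda\otimes{!(b)}\lambda\big)n&={!(a\otimes b)}\,m(\lambda\otimes\lambda)n={!\big((a\otimes b)n\big)}\,\lambda\,T(m).
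\end{aligned}
$$
Thus $\varepsilon$, $\delta$ and $m$ are homomorphisms. Axiom (D6) says exactly that $m_0$ is one.

### Step 2. Weakening and contraction

Fix an algebra $A$. Let $C={!A}$, with action $c$, and write $\delta,\Delta,e$ for the components at $A$. We must prove
$$e^\sharp=ec,\qquad \Delta^\sharp=\Delta c.$$

Consider the natural transformation $\theta_X=(\varepsilon_X\otimes\varepsilon_X)\Delta_X:{!X}\to X\otimes X$. Since $\varepsilon_C\delta=1$ and $\varepsilon m=\varepsilon\otimes\varepsilon$, equations (L1) and (L2) give
$$\theta_C\,\delta=\Delta,\qquad \theta_{C\otimes C}\,m=\tau(\theta_C\otimes\theta_C).\tag{1}$$

Put $w=\big({!(\eta_C)}\,\delta\big)^\sharp:FC\to{!FC}$. Suppose that $P$ is an algebra, $s:P\to{!P}$ is a homomorphism, and $f:C\to P$ is a map with $sf={!(f)}\,\delta$. Then
$$\boxed{\,s\,f^\sharp={!(f^\sharp)}\,w\,}$$
because both sides are homomorphisms out of $FC$, and precomposing with $\eta_C$ gives $sf$ and ${!(f)}\,\delta$. Compose this identity with $e_P$ and with $\theta_P$. By naturality,
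$$e_P\,s\,f^\sharp=e',\qquad \theta_P\,s\,f^\sharp=(f^\sharp\otimes f^\sharp)\,\Delta',\tag{2}$$
where $e'=e_{TC}\,w$ and $\Delta'=\theta_{TC}\,w$ do not depend on $P$, $s$ or $f$.

We make three substitutions. In each, $s$ is a homomorphism by Step 1. The condition $sf={!(f)}\,\delta$ is trivial in the first and is (L3) in the other two.

**Take $f=1_C$ and $s=\delta$.** Then $f^\sharp=c$. By (L1) and (1), equations (2) become
$$ec=e',\qquad \Delta c=(c\otimes c)\Delta'.$$

**Take $f=e$ and $s=m_0$.** Since $e_Km_0=1$, the first equation of (2) gives $e^\sharp=e'=ec$. So $e$ is a homomorphism.

**Take $f=\Delta$ and $s=m(\delta\otimes\delta)$.** By (1), the second equation of (2) becomes
$$\tau(\Delta\otimes\Delta)\,\Delta^\sharp=(\Delta^\sharp\otimes\Delta^\sharp)\,\Delta'.\tag{3}$$
The maps $p=1\otimes e$ and $q=e\otimes1$ from $C\otimes C$ to $C$ are homomorphisms, by the previous case. The counit laws $p\Delta=q\Delta=1$ therefore give $p\Delta^\sharp=q\Delta^\sharp=c$. Also $(p\otimes q)\tau=p\otimes q$, since $p\otimes q$ discards the two middle factors. Composing (3) with $p\otimes q$ now yields
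$$\Delta^\sharp=(c\otimes c)\Delta'=\Delta c.$$
So $\Delta$ is a homomorphism. This proves (a).

### Step 3. Internal homs

Assume that $\mathbb X$ is closed and $T$ is Hopf. For an algebra $(A,a)$ and an object $X$, consider the homomorphism
$$h_X=(\eta_X\otimes1_A)^\sharp=(1\otimes a)\,n\;:\;F(X\otimes A)\to FX\otimes A.$$
It is natural in $X$ and in the algebra $A$. When $A$ is free, it is the fusion operator, and so is invertible.

For general $A$, the homomorphisms $\mu_A,T(a):FTA\rightrightarrows FA$ and $a:FA\to A$ form a coequalizer in $\mathbb X$, split by $\eta_{TA}$ and $\eta_A$. The functors $T(X\otimes-)$ and $TX\otimes-$ preserve it. Thus $h_X$ is the map on coequalizers induced by two isomorphisms, and is invertible. Its inverse is also a homomorphism.

Let $B$ be another algebra, and let $E=A\multimap B$ in $\mathbb X$. Write $\widehat u=\mathrm{ev}\,(u\otimes1_A)$ for the transpose of a map $u:X\to E$. Define $k:TE\to E$ by
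$$\widehat k=\mathrm{ev}^\sharp\,h_E^{-1}:FE\otimes A\to B.$$
Note that $\widehat k$ is a homomorphism.

For any algebra $(Z,z)$ and any map $u:Z\to E$, we have
$$\widehat{k\,T(u)}\;h_Z=\widehat k\,h_E\,T(u\otimes1)=(\widehat u)^\sharp,\qquad \widehat{uz}\;h_Z=\widehat u\,(z\otimes a)\,n.$$
Since $h_Z$ is invertible, it follows that
$$k\,T(u)=uz\quad\Longleftrightarrow\quad \widehat u:Z\otimes A\to B\text{ is a homomorphism}.\tag{4}$$

Taking $Z=FE$ and $u=k$ in (4) gives $kT(k)=k\mu$. Moreover,
$$\widehat{k\eta}=\widehat k\,(\eta\otimes1)=\widehat k\,h_E\,\eta=\mathrm{ev},$$
so $k\eta=1$. Hence $(E,k)$ is an algebra.

Now (4) says that $u$ is a homomorphism exactly when $\widehat u$ is. In particular, $\mathrm{ev}=\widehat{1_E}$ is a homomorphism. So $(E,k)$ is an internal hom in $\mathbb X^T$, with the same underlying object, evaluation and transposition as in $\mathbb X$. This proves (b). ∎

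## 4. Two complements

### A redundant axiom

**Proposition 2.** *If $\mathbb X$ is closed and $T$ is Hopf, then (D6) follows from (D1), (D2) and (D5). It can therefore be omitted from the definition of a MELL lifting monad.*

*Proof.* By Step 1, these three axioms make $R={!K}$ an algebra and $j=m_{K,K}:R\otimes R\to R$ a homomorphism. The unit laws of the monoidal functor $!$ say that $j(1\otimes m_0)=1=j(m_0\otimes1)$.

Define $r:R\to(R\multimap R)$ by $\widehat r=j$. It is monic in $\mathbb X$, because $\mathrm{ev}\,(1\otimes m_0)\,r=j(1\otimes m_0)=1$. The transposes of $r$ and $rm_0$ are the homomorphisms $j$ and $1_R$. Hence $r$ and $rm_0$ are homomorphisms by Step 3, which does not use $\lambda$. Therefore
$$r\,m_0^\sharp=(rm_0)^\sharp=r\,m_0n_0.$$
Cancelling $r$ gives $m_0^\sharp=m_0n_0$, which is (D6). ∎

### Modules over a Hopf monoid

Let $H$ be a cocommutative Hopf monoid in a linear category $\mathbb X$, with multiplication $\nabla$, unit $i$, comultiplication $d$, counit $t$ and antipode $S$. The cocommutative bimonoid axioms make $T=H\otimes-$ a symmetric comonoidal monad, with
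$$\mu=\nabla\otimes1,\qquad \eta=i\otimes1,\qquad n=\tau(d\otimes1\otimes1),\qquad n_0=t.$$
Up to a permutation of factors, its fusion operator acts on the two copies of $H$ by $(1\otimes\nabla)(d\otimes1)$. This has inverse $(1\otimes\nabla)(1\otimes S\otimes1)(d\otimes1)$, so $T$ is Hopf.

**Theorem 3** ([9, Theorem 6.10]). *The following data are in bijection.*

1. *Coalgebra structures $\omega:H\to{!H}$ for which $\nabla,i,d,t,S$ are coalgebra morphisms.*
2. *Laws $\lambda$ that make $H\otimes-$ a MELL lifting monad and satisfy*
$$\text{(D7)}\quad\lambda_{X\otimes Y}(1\otimes m)=m(\lambda_X\otimes1),\qquad\text{(D8)}\quad\lambda(S\otimes1)={!(S\otimes1)}\,\lambda.$$

*Given such data, the $H$-modules form a linear category.*

The pairs $(H,\omega)$ in item 1 are the cocommutative Hopf monoids in $\mathbb X^{!}$. Lemay describes them as groups, since $\mathbb X^{!}$ is cartesian. That fact is needed only for this change of terminology.

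*Proof.* Put $X=K$ in (D7) and precompose with $1\otimes m_0\otimes1$. This gives
$$\lambda=m(\omega\otimes1),\qquad\text{where }\omega=\lambda_K(1\otimes m_0).$$
Conversely, for any map $\omega:H\to{!H}$, the first formula defines a natural $\lambda$. It satisfies (D7) by associativity of $m$, and the second formula recovers $\omega$ by the unit law. So maps $\omega$ correspond bijectively to natural transformations satisfying (D7).

Substitute $\lambda=m(\omega\otimes1)$ in the remaining axioms. Use naturality, associativity and unitality of $m$, together with
$$\varepsilon m=\varepsilon\otimes\varepsilon,\qquad \delta m={!(m)}\,m(\delta\otimes\delta),\qquad m(m\otimes m)\tau={!(\tau)}\,m(m\otimes m).$$
Each axiom then takes the form $\Phi(v_1)=\Phi(v_2)$, as follows.

| Axiom | $\Phi(v)$ | $v_1$ | $v_2$ |
|---|---|---|---|
| (D3) | $v\otimes\varepsilon$ | $\varepsilon\omega$ | $1$ |
| (D4) | ${!(m)}\,m(v\otimes\delta)$ | $\delta\omega$ | ${!(\omega)}\,\omega$ |
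| (D1) | $m(v\otimes1)$ | $\omega i$ | ${!(i)}\,m_0$ |
| (D2) | $m(v\otimes1)$ | $\omega\nabla$ | ${!(\nabla)}\,m(\omega\otimes\omega)$ |
| (D5) | ${!(\tau)}\,m(v\otimes m)$ | $m(\omega\otimes\omega)d$ | ${!(d)}\,\omega$ |
| (D6) | $v$ | $m_0t$ | ${!(t)}\,\omega$ |
| (D8) | $m(v\otimes1)$ | $\omega S$ | ${!(S)}\,\omega$ |

In each row, $v$ is recovered from $\Phi(v)$ by setting the variable objects equal to $K$ and precomposing each resulting input $!K$ with $m_0$. This uses the unit laws for $m$, together with $\varepsilon m_0=1$ and $\delta m_0={!(m_0)}\,m_0$. Each axiom is therefore equivalent to $v_1=v_2$.

The first two rows say that $\omega$ is a coalgebra structure. The other five say that $i,\nabla,d,t,S$ are coalgebra morphisms. This proves the bijection, and the last assertion follows from Theorem 1. ∎

## References

1. J. Beck, Distributive laws, in *Seminar on Triples and Categorical Homology Theory*, Lecture Notes in Math. 80, Springer, 1969, 119–140.
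2. G. M. Bierman, What is a categorical model of intuitionistic linear logic?, in *Typed Lambda Calculi and Applications*, Springer, 1995, 78–93.
3. A. Bruguières, S. Lack and A. Virelizier, Hopf monads on monoidal categories, *Adv. Math.* 227 (2011), 745–800.
4. B. Eckmann and P. J. Hilton, Group-like structures in general categories I, *Math. Ann.* 145 (1962), 227–255.
5. S. Halbig, P. Saracco and T. Zorman, Gabi-monads, arXiv:2607.27846, 2026.
6. M. Hasegawa, Linear exponential comonads without symmetry, *EPTCS* 238 (2017), 54–63.
7. M. Hasegawa and J.-S. P. Lemay, Traced monads and Hopf monads, *Compositionality* 5 (2023), issue 10.
8. G. M. Kelly, Doctrinal adjunction, in *Category Seminar*, Lecture Notes in Math. 420, Springer, 1974, 257–280.
9. J.-S. P. Lemay, Lifting coalgebra modalities and MELL model structure to Eilenberg-Moore categories, *Log. Methods Comput. Sci.* 15(4) (2019), 8:1–8:50; arXiv:1804.11116.
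10. S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.
11. P.-A. Melliès, Categorical semantics of linear logic, *Panoramas et Synthèses* 27, 2009.
12. I. Moerdijk, Monads on tensor categories, *J. Pure Appl. Algebra* 168 (2002), 189–208.
13. D. H. Van Osdol, Sheaves in regular categories, in *Exact Categories and Categories of Sheaves*, Springer, 1971, 223–239.
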